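# The closed real projective orbifolds whose lines are shortest paths: The space forms of Hilbert's fourth problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** A metric on a real projective orbifold is *projective* if straight segments are locally shortest paths, and *strict* if they are the only ones. Manifolds with strict projective metrics are the locally Desarguesian G-spaces of Busemann. We determine the closed orbifolds carrying such metrics in every dimension, with no assumption on regularity, curvature, or the fundamental group.

A strict projective metric exists exactly on the spherical, the Euclidean, and the strictly convex orbifolds. A projective metric exists exactly on the spherical orbifolds and on the joins of a Hilbert geometry with Euclidean spaces. The second answer is unchanged if the straight segments are only required to be uniform quasi-geodesics. In particular, a closed complete affine manifold with quasi-geodesic lines is Euclidean.

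# Chapter 1. Introduction

## 1.1. History and motivations

Hilbert's fourth problem asks for the metrics whose shortest paths include the straight lines. On a convex domain there are very many of them, as the work of Hamel, Busemann [Bu1, Bu2], Pogorelov [P], Ambartzumian [Am], Alexander [Al], and Szabó [S] shows.

The situation on a closed manifold is different. In the Riemannian case, Beltrami's theorem says that the solutions are the spherical, Euclidean, and hyperbolic space forms. For general metrics, Busemann and Phadke [BP] showed that the universal cover of a locally Desarguesian G-space is a sphere or a convex domain of an affine space. This leaves the *space form problem*: which closed quotients occur?

Two difficulties arise. First, the Hilbert metric of a properly convex domain need not have unique geodesics, and one must decide whether some other invariant metric does. Second, a convex domain may contain complete lines, and then little is known about the groups dividing it. For the whole affine space, this is the subject of the Auslander conjecture.

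The earlier results known to us make further assumptions. Álvarez Paiva and Barbosa Gomes [AB] determined the smooth solutions on standard tori. Mo and Shen [MS] treated smooth Finsler metrics of negative scalar flag curvature. The structure theorems of Fried [F] and Benoist [B1] start from distal or nilpotent holonomy. We solve the space form problem without such assumptions.

## 1.2. Some definitions

Let $V=\mathbb R^{n+1}$ with $n\ge2$. For a cone $C\subset V$, let $S(C)$ be the set of rays in $C$, so that $S(V)=\mathbf S^n$. A convex cone is *sharp* if its closure contains no line. For a sharp open convex cone $C$, the domain $S(C)$ is *properly convex*. It is *strictly convex* if, in addition, its boundary contains no nontrivial segment.

A closed connected real projective orbifold $M$ is the quotient of a simply connected manifold $\tilde M$ by an effective, properly discontinuous, cocompact action of a group $\Gamma$. It comes with a local diffeomorphism $\mathbf{dev}:\tilde M\to\mathbf S^n$ that is equivariant for a projective action of $\Gamma$. A *segment* of $\tilde M$ is an arc that $\mathbf{dev}$ maps homeomorphically to an arc of a great circle of length $<\pi$. Points count as segments.

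- A *projective metric* on $M$ is a $\Gamma$-invariant length metric $d$ on $\tilde M$, inducing its topology, such that each point has a convex neighborhood in which
$$y\in[x,z]\ \Longrightarrow\ d(x,z)=d(x,y)+d(y,z).$$
- It is *strict* if the converse implication also holds in these neighborhoods.
- Fix a $\Gamma$-invariant Riemannian metric on $\tilde M$, with distance $\rho$ and length $L$. We say that $M$ has *quasi-geodesic lines* if there is $K\ge1$ such that every segment $s$, with endpoints $x,y$, satisfies
$$L(s)\le K\rho(x,y)+K. \tag{1.1}$$
This does not depend on the Riemannian metric.

A *locally Desarguesian G-space metric* on a closed topological manifold is a length metric admitting charts in which the shortest paths are exactly the straight segments. The transition maps are continuous local collineations and hence are projective. Thus such a metric is a strict projective metric for a real projective structure determined by it.

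We call $M$ *spherical* if $\mathbf{dev}$ is a diffeomorphism onto $\mathbf S^n$. We call it *Euclidean* if it is the quotient of an affine space by a group of Euclidean isometries.

We call $M$ a *Hilbert–Euclidean join* if $\mathbf{dev}$ is a diffeomorphism onto $S(C)$, where
$$V=V_0\oplus U_1\oplus\dots\oplus U_k,\qquad C=C_0\oplus H_1\oplus\dots\oplus H_k, \tag{1.2}$$
and the following hold:

- $C_0$ is a sharp open convex cone of $V_0$;
- $H_i$ is an open half-space of $U_i$ bounded by a linear hyperplane, and $\dim U_i\ge2$;
- a finite-index subgroup of $\Gamma$ preserves each summand and acts on each affine space $S(H_i)$ by translations.

We allow $k=0$ or $V_0=0$. The case $k=0$ is that of properly convex orbifolds. The case $V_0=0$, $k=1$ is that of Euclidean ones.

## 1.3. The classification theorems

**Theorem 1.1.** *Let $M$ be a closed connected real projective orbifold of dimension $n\ge2$. The following are equivalent.*

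1. *$M$ carries a projective metric.*
2. *$M$ has quasi-geodesic lines.*
3. *$M$ is spherical or is a Hilbert–Euclidean join.*

**Theorem 1.2.** *$M$ carries a strict projective metric if and only if it is spherical, Euclidean, or the quotient of a strictly convex domain.*

**Corollary 1.3.** *Let $N$ be a closed connected manifold of dimension $n\ge2$.*

- *$N$ carries a locally Desarguesian G-space metric if and only if it is homeomorphic to a spherical space form, a Euclidean space form, or a strictly convex real projective manifold. Its fundamental group is then finite, virtually abelian, or word hyperbolic. For $n\le3$, these are exactly the manifolds admitting constant curvature.*
- *Some finite cover of $N$ carries a real projective structure with a projective metric if and only if some finite cover of $N$ is a sphere or a properly convex real projective manifold.*

**Corollary 1.4.** *A closed complete affine manifold of dimension $n\ge2$ has quasi-geodesic lines if and only if it is Euclidean.*

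These results classify the orbifolds. We do not describe all the projective metrics on a given one.

## 1.4. Outline

Chapter 2 lists the results that we quote.

In Part I, we study the lines. Chapter 3 shows that $\tilde M$ is a sphere or is convex. A convex domain fibers over a properly convex one, with affine spaces as fibers. Chapter 4 shows that (1.1) bounds the eigenvalues of the holonomy along these fibers.

In Part II, we study the group. In Chapter 5, we prove that the solvable radical of $\Gamma$ is coarsely transitive on the fibers and is virtually central. In Chapter 6, we use the center to split the cone, which proves Theorem 1.1.

In Part III, we prove Theorem 1.2 and the corollaries, and we give examples.

# Chapter 2. Preliminary

## 2.1. Convex cones

Let $C\ne V$ be a nonempty open convex cone, and let $W$ be the largest linear subspace of $\overline C$. Then $C+W=C$. The image $C'$ of $C$ in $V'=V/W$ is a sharp open cone. We write $x'$ for the image of a vector, and $g'$ for the map induced on $V'$ by a linear map $g$ preserving $W$.

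The domain $\Omega'=S(C')$ has its Hilbert metric, which is proper and additive along segments. When $\Omega'$ is strictly convex, the segments are its only shortest paths. The linear automorphism group $\mathrm{Aut}(C')$ is closed and acts properly on $C'$. Its subgroup of elements with determinant $\pm1$ acts properly on $\Omega'$. (See [B4, Bu1].)

**Theorem 2.1** (Vey [V]; see also [B4]). *If a discrete subgroup of $\mathrm{GL}(E)$ acts cocompactly on a sharp open convex cone of $E$, then $E$ is a semisimple module for it.*

**Lemma 2.2** (Benzécri [Bz]). *Let $\Omega$ be properly convex with a cocompact group of projective automorphisms. If $\Omega$ is not strictly convex, then some plane meets $\Omega$ in an open triangle.*

*Proof.* Take a maximal nontrivial segment $[a,b]\subset\partial\Omega$ with an interior point $c$. Take $o\in\Omega$ and points $c_m\in[o,c)$ tending to $c$. By maximality, the Hilbert distance from $c_m$ to $[o,a)\cup[o,b)$ tends to infinity. Move $c_m$ into a fixed compact set by automorphisms, and take a limit of the images of the triangle $oab$. The limit meets $\Omega$ and its sides lie in $\partial\Omega$. Hence it is nondegenerate, and its interior is a plane section of $\Omega$. ∎

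## 2.2. Discrete groups

A linear group $\Gamma$ has a largest solvable normal subgroup, which we denote by $\Gamma_{\rm sol}$.

**Theorem 2.3** (Auslander; [R, Theorem 8.24]). *Let $N$ be a closed connected solvable normal subgroup of a Lie group $P$, and let $\Gamma\subset P$ be discrete. The closure of the image of $\Gamma$ in $P/N$ has solvable identity component.*

We also use Mal'cev's theory [R, Chapter II]. A discrete group $U$ of unipotent matrices is finitely generated and nilpotent. It is a cocompact lattice in its real Zariski closure $U_{\mathbb R}=\exp\mathfrak u$, and $\log U$ spans $\mathfrak u$.

The *translation length* of an isometry $g$ of a metric space is $\tau(g)=\lim_j \mathrm{dist}(x,g^jx)/j$. It does not depend on $x$, is invariant under conjugation by isometries, and is at most $\mathrm{dist}(x,gx)$.

# Part I. The geometry of the lines

# Chapter 3. Convexity

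For G-spaces, the first assertion below is the theorem of [BP].

**Proposition 3.1.** *Suppose that $M$ carries a projective metric $d$ or has quasi-geodesic lines. Then $\mathbf{dev}$ is a diffeomorphism onto $\mathbf S^n$ or onto $\Omega=S(C)$ for an open convex cone $C\ne V$. In the latter case, every projective metric is additive along all segments. Moreover, (1) implies (2) in Theorem 1.1.*

*Proof.* The projective geodesics, run at unit Riemannian speed, define a flow on the unit tangent bundle of $\tilde M$. It is complete by cocompactness. Thus a sequence of segments from a point $x$ with bounded Riemannian lengths subconverges to a geodesic arc of spherical length $\le\pi$. The limit is a segment unless its endpoints have antipodal images.

Fix $x$, and let $Y=\tilde M-\mathbf{dev}^{-1}(-\mathbf{dev}(x))$. This is connected since $n\ge2$. Let $Y_x\subset Y$ be the set of endpoints of segments from $x$. A segment has a convex neighborhood on which $\mathbf{dev}$ is injective, so $Y_x$ is open. We claim that $Y_x=Y$. Under (1.1), the first paragraph shows that $Y_x$ is closed in $Y$, and the claim follows.

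Suppose instead that a projective metric $d$ is given. Let $T\subset\tilde M$ be mapped homeomorphically onto a compact convex triangle in an open hemisphere, possibly a degenerate one. The induced length metric $d_T$ agrees with $d$ on sufficiently close pairs, so $(T,d_T)$ is a compact geodesic space.

Given $p\ne q$ in $T$ and large $m$, consider the chains $p=p_0,\dots,p_m=q$ with $d_T(p_i,p_{i+1})=d_T(p,q)/m$. Choose one with the least spherical length. Replacing $p_i$ by the $d$-midpoint of $[p_{i-1},p_{i+1}]$ gives another such chain. Hence $p_i\in[p_{i-1},p_{i+1}]$ for all $i$. Therefore $[p,q]$ is a shortest path in $T$, and the $d$-lengths of the sides of $T$ satisfy the triangle inequality.

For $y\in Y_x$, let $\ell(y)$ be the $d$-length of the segment from $x$ to $y$. We have shown that $|\ell(y)-\ell(z)|\le d(y,z)$ for $z$ near $y$. Any point of $Y$ is joined to $x$ by a polygonal path in $Y$. This path has finite $d$-length, so $\ell$ is bounded along it up to its first exit from $Y_x$. By cocompactness, geodesic arcs of Riemannian length $1$ have $d$-length at least some $c>0$. Hence the corresponding segments have bounded Riemannian length. By the first paragraph, the exit point lies in $Y_x$. So there is no exit, and the claim holds.

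Thus any two points with non-antipodal images are joined by a segment, and $\mathbf{dev}$ is injective. Suppose that the open image contains two antipodal points. Every other point of $\mathbf S^n$ lies on a segment from one of them to a point near the other, so the image is $\mathbf S^n$. Otherwise the cone over the image is convex and misses $0$.

In the convex case, the triangle inequality for the $d$-lengths of segments shows that a segment is no longer than any polygon with the same endpoints. Inscribing fine polygons in paths, we see that its $d$-length is the distance between its endpoints. So $d$ is additive along segments, and $L([x,y])\le d(x,y)/c+1$. Also $d\le c_1(\rho+1)$ by cocompactness. This gives (1.1). In the spherical case, (1.1) holds because segments have bounded length. ∎

# Chapter 4. The affine fibers

Throughout Chapters 4 and 5 and Sections 6.1 and 6.2, we assume that $\tilde M=\Omega=S(C)$ and that (1.1) holds. We use the notation $W,V',C',\Omega'$ of Section 2.1. We realize $\Gamma$ as a discrete subgroup of $\mathrm{Aut}(C)$ by the normalization $|\det\gamma'|=1$. We fix a compact set $D\subset C$ with $\mathbb R_+\Gamma D=C$, and we use vectors of $C$ to denote points of $\Omega$.

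For $x\in C$ and $w\in W$, let $|w|_x$ be the Riemannian speed of the path $t\mapsto x+tw$ in $\Omega$ at $t=0$. This is a norm on $W$. It satisfies $|\gamma w|_{\gamma x}=|w|_x$ and $|\lambda w|_{\lambda x}=|w|_x$ for $\lambda>0$.

For $r\ge1$, a segment with endpoints in the $\rho$-ball $B(x,r)$ lies in $B(x,(3K+1)r)$. By Carathéodory's theorem, the convex hull of $B(x,r)$ lies in $B(x,(3K+1)^nr)$. Hence there is $K_1$ such that
$$L(s)\le K_1r\quad\text{for every segment $s$ in the convex hull of } B(x,r),\ r\ge1. \tag{4.1}$$

## 4.1. The eigenvalues along the fibers

**Lemma 4.1.** *For $0\ne w\in W$, we have $L([x,x+tw])/\log t\to\infty$ as $t\to\infty$, uniformly for $x$ in compact subsets of $C$.*

*Proof.* Let $A>0$. Since $C+W=C$, cocompactness gives a finite bound $\varphi(A)$ for $L([y,y+v])$ over all $y\in C$ and $v\in W$ with $|v|_y\le A$.

The rays of $x+tw$ tend to the ray of $w$, which is outside $\Omega$. So there is $t_0$, uniform for $x$ in a compact set, such that $L([x,x+tw])>\varphi(A)$ for $t\ge t_0$. Taking $y=x+tw$ and $v=-tw$, we obtain $|w|_{x+tw}>A/t$ for $t\ge t_0$. Integration gives $L([x,x+tw])\ge A\log(t/t_0)$. ∎

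**Lemma 4.2.** *For every $\gamma\in\Gamma$, the spectral radius of $\gamma|_W$ is at most that of $\gamma'$.*

*Proof.* Suppose that the spectral radius $\mu$ of $\gamma|_W$ is larger. Write $V=V_<\oplus V_\mu$, where the summands collect the generalized eigenspaces for the moduli $<\mu$ and $=\mu$. Then $0\ne V_\mu\subset W$, so there is $x\in C\cap V_<$. Take $0\ne w\in V_\mu$ and $0<\alpha<\beta<\mu$, with $\alpha$ larger than the spectral radius on $V_<$. Then
$$\alpha^{-m}\gamma^mx\to0,\qquad \beta^m\gamma^{-m}w\to0.$$

The points $y_m=\gamma^mx$ and $z_m=y_m+\beta^mw=\gamma^m(x+\beta^m\gamma^{-m}w)$ are at distance $O(m)$ from $x$. The convex hull of $x,y_m,z_m$ contains
$$p_m=x+\alpha^{-m}y_m\quad\text{and}\quad q_m=x+\alpha^{-m}z_m=p_m+(\beta/\alpha)^mw.$$
By (4.1), $L([p_m,q_m])=O(m)$. Since $p_m\to x$, this contradicts Lemma 4.1. ∎

Choose a composition series $0=W_0\subset\dots\subset W_l=W$ of the $\Gamma$-module $W$. The next proof is the classical trace argument of Burnside.

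**Lemma 4.3.** *If $B\subset\Gamma$ has relatively compact image in $\mathrm{GL}(V')$, then it has relatively compact image in each $\mathrm{GL}(W_i/W_{i-1})$.*

*Proof.* The span of $\Gamma$ in $\mathrm{End}(W_i/W_{i-1})$ is a simple algebra, so its trace form is nondegenerate. Choose $\delta_1,\dots,\delta_r\in\Gamma$ giving a basis. By Lemma 4.2, the traces of the elements $\gamma\delta_j$ on $W_i/W_{i-1}$ are bounded for $\gamma\in B$. Hence $B$ has bounded image. The same applies to $B^{-1}$. ∎

Fix $x\in C$. If $y\in x+W$ is written as $y=\lambda\gamma z$ with $\lambda>0$, $\gamma\in\Gamma$, and $z\in D$, then $x'=\lambda\gamma'z'$. By the properness of the action on $\Omega'$,
$$\gamma'\text{ and }\lambda\text{ lie in compact subsets of }\mathrm{GL}(V')\text{ and }\mathbb R_+\text{ that are independent of }y. \tag{4.2}$$

## 4.2. The lengths in the fibers

**Lemma 4.4.** *For $x\in C$ and $0\ne w\in W$, there is $c>0$ such that $|w|_y\ge c$ for all $y\in x+W$.*

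*Proof.* In the notation of (4.2), $|w|_y=\lambda^{-1}|\gamma^{-1}w|_z$. Let $i$ be least with $w\in W_i$. By Lemma 4.3, the image of $\gamma^{-1}w$ in $W_i/W_{i-1}$ stays away from $0$. The norms $|\cdot|_z$ for $z\in D$ are uniformly equivalent, and $\lambda$ is bounded. ∎

**Lemma 4.5.** *Let $X\in\mathrm{End}(V)$ be nilpotent with $XV\subset W$, and let $u=\exp X$. Let $x\in C$ satisfy $X^kx\ne0=X^{k+1}x$ for some $k\ge1$. Then there is $c>0$ such that, for all large $r$,*
$$\max_{0\le j\le r}\rho(x,u^jx)\ge c\,r^k.$$

*Proof.* The map $j\mapsto u^jx$ is a polynomial of degree $k$ with values in $x+W$. Its $k$-th difference with step $m$ is
$$\sum_{i=0}^k(-1)^{k-i}\binom ki u^{im}x=m^kX^kx.$$
Separate the positive and negative terms, and divide by $2^{k-1}$. We obtain two convex combinations of the points $u^{im}x$. They lie in $x+W$ and differ by $2^{1-k}m^kX^kx$. By Lemma 4.4, the segment joining them has length at least a positive constant times $m^k$. Now apply (4.1). ∎

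# Part II. The holonomy group

# Chapter 5. The solvable radical

## 5.1. The coarse transitivity

Extend the composition series of $W$ to one of $V$. Let $Q$ be the product of the groups $\mathrm{GL}(E)/\mathbb R_+$ over its composition factors $E$.

**Lemma 5.1.** *A subset of $\Gamma$ with relatively compact image in $Q$ lies in finitely many cosets of $\Gamma_{\rm sol}$. For each $x\in C$, there is a compact set $D_x\subset C$ with*
$$x+W\subset\Gamma_{\rm sol}\,D_x. \tag{5.1}$$

*Proof.* We have $Q=P/N$, where $P$ is the stabilizer of the series in $\mathrm{GL}(V)$ and $N$ is the subgroup acting by positive scalars on every factor. The group $N$ is closed, connected, and solvable. Let $G$ be the closure of the image of $\Gamma$ in $Q$. By Theorem 2.3, $G^0$ is solvable. Its inverse image in $\Gamma$ is solvable and normal, so it lies in $\Gamma_{\rm sol}$. A compact subset of $G$ meets only finitely many cosets of $G^0$. This proves the first assertion.

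The second follows from the first, (4.2), and Lemma 4.3. ∎

## 5.2. The normal unipotent subgroups

**Lemma 5.2.** *A normal subgroup $U$ of $\Gamma$ consisting of unipotent matrices acts trivially on $V'$.*

*Proof.* Let $U_{\mathbb R}=\exp\mathfrak u$ be as in Section 2.2, and let $\mathfrak f=\{X\in\mathfrak u: XV\subset W\}$. Conjugation by $\Gamma$ preserves the lattice $U$, so
$$|\det\mathrm{Ad}(\gamma)|_{\mathfrak u}|=1\qquad\text{for all }\gamma\in\Gamma. \tag{5.2}$$

(I) *There are $\gamma_m\in\Gamma$ such that $(\gamma_mu\gamma_m^{-1})'\to1$ for all $u\in U$.*

Let $|\cdot|$ be a word length on $U$. The sizes of the balls and the norms of the matrices grow polynomially. So, for a fixed $x'\in C'$, the series
$$x_m=\sum_{v\in U}e^{-|v|/m}\,v'x'$$
converges to a point of $C'$. In the order defined by $\overline{C'}$, we have
$$e^{-|u|/m}x_m\le u'x_m\le e^{|u|/m}x_m\qquad\text{for }u\in U.$$

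Passing to a subsequence, choose $\gamma_m\in\Gamma$ and $\lambda_m>0$ so that $y_m=\lambda_m\gamma_m'x_m$ tends to some $y\in C'$. Fix $u$, and put $h_m=(\gamma_mu\gamma_m^{-1})'$. Since $C'$ is sharp, the inequalities give $h_my_m\to y$. By properness, the sequence $h_m$ is relatively compact. Each of its limit points is unipotent and lies in the compact stabilizer of $y$, so it is the identity.

(II) *$U_{\mathbb R}$ preserves $C$.*

The identity component of the closure of $U'$ is open in that closure and is normalized by $\Gamma$. By (I), it contains $U'$. Being a connected group of unipotent matrices, it contains $U_{\mathbb R}'$ as well. Thus $U_{\mathbb R}$ preserves $C'$, and hence $C$.

(III) *Every eigenvalue of $\mathrm{Ad}(\gamma)$ on $\mathfrak f$ has modulus $1$, for all $\gamma\in\Gamma$.*

Put $\hat\rho(x,y)=\sup_{g\in U_{\mathbb R}}\rho(gx,gy)$. Since $U\backslash U_{\mathbb R}$ is compact, this is a continuous metric on $\Omega$. It is invariant under $\Gamma$ and $U_{\mathbb R}$, and $\hat\rho\ge\rho$.

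If (III) fails, there are $\gamma\in\Gamma$ and $0\ne X\in\mathfrak f$ with $\mathrm{Ad}(\gamma^m)X\to0$. Then $u=\exp X$ has conjugates tending to $1$, so its $\hat\rho$-translation length is zero. Hence $\rho(x,u^jx)=o(j)$ for every $x\in C$. This contradicts Lemma 4.5 for any $x$ with $Xx\ne0$.

By (5.2) and (III), every $\mathrm{Ad}(\gamma)$ has determinant $\pm1$ on $\mathfrak u/\mathfrak f$. By (I), $\mathrm{Ad}(\gamma_m)\to0$ on $\mathfrak u/\mathfrak f$. Therefore $\mathfrak u=\mathfrak f$. ∎

**Lemma 5.3.** *Let $U$ be as in Lemma 5.2. Each $u\in U-\{1\}$ has positive $\rho$-translation length and a finite conjugacy class in $\Gamma$.*

*Proof.* Write $u=\exp X$. By Lemma 5.2, $XV\subset W$. Since $\rho(x,u^jx)=O(j)$, Lemma 4.5 gives $X^2x=0$ for all $x\in C$. Thus $u^jx=x+jXx$, and the segment $[x,u^jx]$ consists of $j$ translates of $[x,ux]$. By (1.1),
$$j\,\rho(x,ux)\le L([x,u^jx])\le K\rho(x,u^jx)+K.$$
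So $\rho(x,ux)\le K\tau(u)$ for every $x$. Hence $\tau(u)>0$. Moreover, all conjugates of $u$ move a base point by at most $K\tau(u)$, so there are finitely many of them. ∎

## 5.3. The virtual centrality

The use of translation lengths below is familiar from Gersten and Short [GS].

**Proposition 5.4.** *There is a finite-index normal subgroup $\Gamma_1$ of $\Gamma$ whose center contains a finite-index subgroup of $\Gamma_{\rm sol}$.*

*Proof.* Let $\Delta$ be the intersection of $\Gamma_{\rm sol}$ with the identity component of its complex Zariski closure. It has finite index in $\Gamma_{\rm sol}$ and is normal in $\Gamma$. By the Lie–Kolchin theorem, it is triangularizable over $\mathbb C$. Its unipotent elements form a normal subgroup $U$ of $\Gamma$.

Conjugation by $\Gamma$ permutes the finitely many diagonal characters of $\Delta$. Let $\Gamma_1$ consist of the elements that fix each of these characters and centralize $U$. It is normal. It has finite index by Lemma 5.3, because $U$ is finitely generated.

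Let $\gamma\in\Gamma_1$ and $z\in\Delta\cap\Gamma_1$. All the diagonal characters are trivial on $u=[\gamma,z]$, so $u\in U$. Hence $u$ commutes with $\gamma$ and $z$, and $u^{j^2}=[\gamma^j,z^j]$. This element moves a base point by $O(j)$, so $\tau(u)=0$. By Lemma 5.3, $u=1$. Thus $\Delta\cap\Gamma_1$ is central in $\Gamma_1$. ∎

# Chapter 6. The join decomposition

We have $(\Gamma_1)_{\rm sol}=\Gamma_{\rm sol}\cap\Gamma_1$, and the results above apply to $\Gamma_1$ as well. In Sections 6.1 and 6.2, we replace $\Gamma$ by $\Gamma_1$. So $\Gamma$ has a central subgroup $Z$ of finite index in $\Gamma_{\rm sol}$.

## 6.1. The commuting endomorphisms

The following argument goes back to Vey [V].

**Lemma 6.1.** *Let $X\in\mathrm{End}(V)$ commute with $\Gamma$.*

1. *The maps $\exp(tX)$ preserve $C$, and $\rho(x,\exp(tX)x)=O(1+|t|)$.*
2. *If $X^2=X$, then $C=XC\oplus(1-X)C$.*

*Moreover, $\mathrm{End}_\Gamma(V')$ is isomorphic to a product of copies of $\mathbb R$, and the exponentials of its elements preserve $C'$.*

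*Proof.* For small $|t|$, the map $\exp(tX)$ sends $D$ into $C$. By equivariance it sends $C$ into $C$. The group law then shows that all the maps $\exp(tX)$ preserve $C$. Their displacement functions are $\Gamma$-invariant, so they are uniformly bounded for $|t|\le1$. This proves (1).

If $X^2=X$, limits of $\exp(-tX)$ and $\exp(-t(1-X))$ show that $XC$ and $(1-X)C$ lie in $\overline C$. Their sum is open and contains $C$, so it equals $C$.

The same arguments apply to $C'$. If $X\in\mathrm{End}_\Gamma(V')$ has $X^2=0$, then $x+\mathbb RXx\subset C'$ for all $x\in C'$, and so $X=0$ by sharpness. Hence the algebra has no nonzero nilpotent element and is a product of division algebras. A factor other than $\mathbb R$, with unit $p$, contains some $J$ with $J^2=-p$. Then $\exp(\pi J)$ preserves the nonzero sharp cone $pC'$ and acts on it as $-1$, which is impossible. ∎

Let $\mathcal Z$ be the linear span of $Z$. It is a commutative subalgebra of $\mathrm{End}_\Gamma(V)$ preserving $W$. Let $\mathfrak n$ be the ideal $\{X\in\mathcal Z:XV\subset W\}$.

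**Lemma 6.2.** *We have $XY=0$ for all $X,Y\in\mathfrak n$.*

*Proof.* If some element of $\mathfrak n$ is not nilpotent, then a polynomial in it without constant term is a nonzero idempotent $p\in\mathfrak n$. Choose $x\in C$ with $px\ne0$. By Lemma 4.4, the segment from $x$ to $\exp(tp)x=x+(e^t-1)px$ has length at least $c(e^t-1)$. This contradicts (1.1) and Lemma 6.1(1).

Thus every $X\in\mathfrak n$ is nilpotent. Lemmas 4.5 and 6.1(1) give $X^2=0$. Since $\mathfrak n$ is commutative, $2XY=(X+Y)^2=0$. ∎

By Lemma 6.1, $\mathcal Z/\mathfrak n\cong\mathbb R^s$ for some $s$. Lifting the idempotents, we write
$$\mathcal Z=\mathbb Rp_1\oplus\dots\oplus\mathbb Rp_s\oplus\mathfrak n,$$
where the $p_i$ are orthogonal idempotents with sum $1$. By Lemma 6.1(2), $C=\bigoplus p_iC$. Put $E_i=p_iV'\ne0$. Then $C'$ is the direct sum of the sharp open cones $p_iC'\subset E_i$. The group $Z$ acts on each $E_i$ by positive scalars.

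**Lemma 6.3.** *We have $\mathfrak nW=0$, and $\mathfrak nx=W$ for every $x\in C$.*

*Proof.* By (5.1), there is a compact set $D_1\subset C$ with $x+W\subset ZD_1$. Given $w\in W$, write
$$x+w=(1+X)\,a\,y,\qquad X\in\mathfrak n,\quad a=\sum a_ip_i,\quad y\in D_1.$$
Projecting to $E_i$ gives $a_ip_iy'=p_ix'$. The vectors $p_iy'$ stay in a compact subset of $E_i-\{0\}$, so the $a_i$ are bounded independently of $w$. Hence $ay=x+w_1$ with $w_1\in W$ bounded, and
$$w=w_1+Xx+Xw_1.$$

So every point of $W$ is within a bounded distance of the linear subspace $\mathfrak nx+\mathfrak nW$. Therefore $W=\mathfrak nx+\mathfrak nW$. Applying $\mathfrak n$ and using Lemma 6.2, we obtain $\mathfrak nW=0$. ∎

## 6.2. The irreducibility of the summands

By Lemma 6.3, the elements of $\mathfrak n$ are $\Gamma$-maps $V'\to W$ whose images span $W$. So every composition factor of $V$ is a composition factor of some $E_i$.

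**Lemma 6.4.** *Each $E_i$ is an irreducible $\Gamma$-module with $\mathrm{End}_\Gamma(E_i)=\mathbb R$.*

*Proof.* Let $\pi(\gamma)\in\mathrm{Aut}(C')$ be obtained from $\gamma'$ by positive rescaling on each $E_i$ so that the determinant there is $\pm1$. The kernel of the homomorphism $\pi$ contains $Z$. It acts by scalars on all composition factors of $V$, so it is solvable.

A subset of $\Gamma$ with relatively compact $\pi$-image has relatively compact image in $Q$. By Lemma 5.1, it lies in finitely many cosets of $Z$. Hence $\pi(\Gamma)$ is discrete.

The inverse image of the center of $\pi(\Gamma)$ is solvable and normal in $\Gamma$, so it lies in $\Gamma_{\rm sol}$. Hence the center of $\pi(\Gamma)$ is finite.

Let $A\cong\mathbb Z^s$ act on the spaces $E_i$ by independent powers of $2$. The group $\Lambda=\pi(\Gamma)\times A$ is finitely generated and discrete, and it acts cocompactly on $C'$. By Theorem 2.1, each $E_i$ is a semisimple module for $\Lambda$, and therefore for $\Gamma$.

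By Lemma 6.1, $\mathrm{End}_\Lambda(V')=\bigoplus\mathrm{End}_\Gamma(E_i)$ is isomorphic to $\mathbb R^q$ with $q\ge s$. The centralizer $H$ of $\Lambda$ in $\mathrm{Aut}(C')$ is then isomorphic to $\mathbb R_+^q$. It remains to show that $q=s$.

We use an argument of Selberg to see that $\Lambda\cap H$ is cocompact in $H$. Since $\Lambda$ is cocompact in $\mathrm{Aut}(C')$, each $h\in H$ has some $\lambda\in\Lambda$ with $\lambda h$ in a fixed compact set. For each generator $g$ of $\Lambda$, the element $\lambda g\lambda^{-1}=(\lambda h)g(\lambda h)^{-1}$ takes only finitely many values. So the elements $\lambda$ lie in finitely many cosets of $\Lambda\cap H$, which proves the cocompactness.

Now $\Lambda\cap H$ is the center of $\Lambda$, and this contains $A$ with finite index. Thus $q=s$. ∎

**Proposition 6.5.** *For each $i$, one of the following holds.*

- *The cone $p_iC$ is sharp.*
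- *The cone $p_iC$ is an open half-space bounded by $p_iW\ne0$, and $\Gamma$ acts on $S(p_iC)$ by translations.*

*Proof.* By Lemma 6.3, $p_iW$ is a quotient of a sum of copies of $E_i$. By Lemma 6.4, $p_iW\cong E_i^m$ for some $m\ge0$, and $\mathrm{Hom}_\Gamma(E_i,p_iW)$ has dimension $m$. The space $p_i\mathfrak n$ embeds in this space of homomorphisms. It also maps onto $p_iW$ by evaluation at a point of $C$. Hence
$$m\ \ge\ \dim p_i\mathfrak n\ \ge\ \dim p_iW=m\dim E_i.$$

If $m=0$, then $p_iC$ is sharp. Otherwise $\dim E_i=1$, so $p_iC$ is a half-space. Each $\gamma\in\Gamma$ then acts on $p_iW$ and on $p_iV/p_iW$ by the same scalar. This means that it acts on $S(p_iC)$ by a translation. ∎

## 6.3. The proof of Theorem 1.1

We return to the original group $\Gamma$. Proposition 3.1 shows that (1) implies (2).

Assume (2). If $M$ is not spherical, then $\tilde M$ is convex by Proposition 3.1. Propositions 5.4 and 6.5 then give (1.2), once the sharp summands are collected into $C_0$. So (3) holds.

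Assume (3). If $M$ is spherical, then $\Gamma$ is finite and preserves a round metric, which is projective. If $M$ is a join, let $\Gamma_1$ be the finite-index subgroup in the definition. The linear projections give a homeomorphism
$$\Omega\to\Omega'\times S(H_1)\times\dots\times S(H_k).$$
Let $d_0$ be the pullback of the sum of the Hilbert metric of $\Omega'$ and Euclidean metrics on the spaces $S(H_i)$. It is a proper $\Gamma_1$-invariant metric. Each projection maps a segment monotonically onto a segment or a point, so $d_0$ is additive along segments. Then
$$d(x,y)=\sum_{\Gamma_1\gamma\in\Gamma_1\backslash\Gamma}d_0(\gamma x,\gamma y)$$
is a projective metric on $M$. ∎

# Part III. The strict metrics

# Chapter 7. The Desarguesian space forms

## 7.1. The strips

Let $M$ be a Hilbert–Euclidean join, with $d_0$ and $\Gamma_1$ as in Section 6.3. A *strip* is a subset of $\Omega$ of the form
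$$\Sigma=\{\mathbb R_+((1-a)x_1+ax_2+bx_3):0\le a\le1,\ b>0\},$$
where $x_1,x_2,x_3$ are linearly independent and the map $b\mapsto2b$ is a $d_0$-isometry of $\Sigma$.

**Lemma 7.1.** *If $\Omega$ contains a strip, then $M$ carries no strict projective metric.*

*Proof.* Let $d$ be such a metric. By Proposition 3.1, it is additive along segments. The excess
$$\mathrm{ex}(x,y,z)=d(x,y)+d(y,z)-d(x,z)$$
does not increase when $x$ and $z$ slide toward $y$ along segments. So local strictness implies that it is positive whenever $y\notin[x,z]$.

For $j\ge0$, put
$$P=x_1+x_3,\qquad Q_j=x_2+2^jx_3,\qquad N_j=P+Q_j\in[P,Q_j].$$
The triple $(N_j,Q_j,Q_{j+1})$ is carried by a $d_0$-isometry of $\Sigma$ preserving segments to
$$(x_1+x_2+(1+2^{-j})x_3,\ Q_0,\ Q_1).$$
These triples are noncollinear, and they converge to a noncollinear triple of $\Sigma$. Hence the original triples have bounded $d_0$-diameter, and the $d_0$-distance from $Q_j$ to $[N_j,Q_{j+1}]$ has a positive lower bound.

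The triples of $\Omega$ satisfying these two bounds form a compact set modulo $\Gamma_1$. So there is $\delta>0$ with $\mathrm{ex}(N_j,Q_j,Q_{j+1})\ge\delta$ for all $j$. Therefore
$$d(P,Q_{j+1})\le d(P,N_j)+d(N_j,Q_{j+1})\le d(P,Q_j)+d(Q_j,Q_{j+1})-\delta.$$
The points $Q_j$ lie in order on a line. Summing, we obtain
$$d(P,Q_m)\le d(P,Q_0)+d(Q_0,Q_m)-m\delta.$$
This contradicts the triangle inequality once $m\delta>2d(P,Q_0)$. ∎

## 7.2. The proof of Theorem 1.2

The round metric, the Euclidean metric, and the Hilbert metric of a strictly convex domain are strict.

Conversely, suppose that $M$ carries a strict projective metric and is not spherical. By Theorem 1.1, it is a join (1.2). By Lemma 7.1, $\Omega$ contains no strip.

Suppose that $k\ge1$ and $V\ne U_1$. Choose independent vectors $x_1,x_2\in H_1$, and choose $x_3$ in the sum of the other cones. Doubling all the summands other than $U_1$ preserves $C$ and acts trivially on each $S(H_i)$. So it is a $d_0$-isometry, and we obtain a strip, a contradiction. Thus $k\ge1$ forces $V=U_1$. Then $\Gamma$ acts affinely with finite linear part, and $M$ is Euclidean.

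Suppose that $k=0$ and $\Omega$ is not strictly convex. By Lemma 2.2, some plane section of $\Omega$ is a triangle, spanned by vectors $v_1,v_2,v_3$. The metric $d_0$ restricts to the Hilbert metric of this triangle. Thus $x_1=2v_1+v_2$, $x_2=v_1+2v_2$, and $x_3=v_3$ define a strip, again a contradiction. ∎

## 7.3. The proofs of the corollaries

*Proof of Corollary 1.3.* The first equivalence is Theorem 1.2. The fundamental group of a closed strictly convex manifold is word hyperbolic by Benoist [B2]. Such a manifold is aspherical. In dimensions $2$ and $3$, it is therefore hyperbolic, by the classification of surfaces and by the geometrization theorem.

For the second item, spheres and properly convex manifolds carry projective metrics. Conversely, consider a join. Write $H_i=\{(w_1,\dots,w_j,y):y>0\}$, and map it onto the positive orthant by
$$(w_1,\dots,w_j,y)\mapsto(ye^{w_1/y},\dots,ye^{w_j/y},y).$$
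This diffeomorphism commutes with positive scalars and conjugates the translations of $S(H_i)$ to diagonal matrices. Doing this for each $i$ identifies $\Omega/\Gamma_1$ with a properly convex manifold. ∎

*Proof of Corollary 1.4.* Here $C$ is a half-space, so $\dim V'=1$. In (1.2), this forces $V_0=0$ and $k=1$. ∎

# Chapter 8. Examples

**The mixed joins.** Let $C=\{(w,y,z):y>0,\ z>0\}$. The coordinates $(w/y,\log(z/y))$ identify the half-plane $S(C)$ with $\mathbb R^2$, and all the translations of $\mathbb R^2$ are projective maps. Each lattice gives a projective torus that is neither properly convex nor complete affine. The $\ell^1$-metric in these coordinates is a projective metric on it. For a generic lattice, the action on $\Omega'$ is not discrete, and no nontrivial element preserves a fiber. This is why Lemma 5.1 gives only coarse transitivity.

**The convex manifolds without projective metrics.** The affine maps
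$$(a,b)\mapsto(a+tb+s+t^2/2,\ b+t),\qquad(s,t)\in\mathbb Z^2,$$
define a complete affine torus. They are translations in the coordinates $(a-b^2/2,b)$. For the flat metric in these coordinates, the segment from $(0,-r)$ to $(0,r)$ has length at least $r^2$, while its endpoints are at distance $2r$. By Corollary 1.4, inequality (1.1) fails on every closed complete affine manifold that is not Euclidean.

**The projective metrics that cannot be made strict.** Compact quotients of the simplex, and of the projectivized cone of positive definite $m\times m$ matrices with $m\ge3$, carry projective metrics. So do the toroidal convex projective $3$-manifolds of Benoist [B3]. By Theorem 1.2, none of these projective structures carries a strict one. For the last two families, Corollary 1.3 shows that the underlying manifold has no locally Desarguesian G-space metric at all.

**The space forms without constant curvature.** In each dimension $n\ge4$, Kapovich [K] found strictly convex structures on Gromov–Thurston manifolds that admit no metric of constant curvature. Hence the restriction $n\le3$ in Corollary 1.3 is necessary.
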